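# Exact conditions for strongly consistent order determination in general vector autoregressions

Claude

*Autonomous unpublished manuscript*

**Abstract:** Information criteria for the lag length are studied in vector autoregressions with deterministic terms and unrestricted characteristic roots. For independent, identically distributed innovations with more than two moments, necessary and sufficient conditions for strong consistency are found. One is a series test on the penalty, which is the same for all parameter values. The other is a fourth moment type condition, which arises precisely when there is an explosive root. Sufficiency extends to martingale differences, and the maximal lag may increase with the sample size. This settles a problem of Nielsen (2006) on the Schwarz and Hannan–Quinn estimators.

*Keywords and phrases:* autoregression, lag length, information criteria, integral test, explosive roots.

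## 1. Introduction

The order of an autoregression usually has to be chosen before its characteristic roots have been examined. It is therefore of interest to know exactly which selection rules are consistent over the whole parameter space.

Consider a $p$-dimensional time series satisfying

$$X_t=\sum_{l=1}^{k_0}A_lX_{t-l}+\mu D_t+\varepsilon_t, \tag{1.1}$$

where $D_t$ is deterministic and $A_{k_0}\ne0$ if $k_0>0$. Let $\hat\Omega_j$ be the residual variance matrix from the least squares regression of $X_t$ on $D_t$ and $j$ lags, over $t=1,\dots,T$. The estimator $\hat k$ is the smallest minimiser of

$$\Phi_j=\log\det\hat\Omega_j+jf(T)/T,\qquad j=0,\dots,K_T. \tag{1.2}$$

The penalty of Schwarz [17] is $f(T)=p^2\log T$. That of Hannan and Quinn [6] and Quinn [16] is $f(T)=2p^2\log\log T$.

Following work by Paulsen [13], Tsay [19], Pötscher [15] and Wei [21], Nielsen [11] gave conditions for consistency that do not involve the roots. For a fixed maximal lag and more than four moments, he obtained weak consistency when $f(T)\to\infty$ and strong consistency when $f(T)/\log T\to\infty$. The second condition excludes both of the above penalties. He covered smaller penalties under restrictions on the unit roots and left the general case open. Explosive roots of geometric multiplicity above one form a *singular* case, in which least squares is inconsistent; see Phillips and Magdalinos [14]. Nielsen [12] extended the lag length results to that case.

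Here the problem is solved for all roots. Suppose the innovations are independent and identically distributed with more than two moments, and let $K_T$ increase slowly to infinity. Then $\hat k\to k_0$ almost surely if and only if

$$\sum_T T^{-1}f(T)^{p^2/2}\exp\{-f(T)/2\}<\infty \tag{1.3}$$

and, in case there is an explosive root,

$$\sum_T\mathsf P\{|\varepsilon|^4>Tf(T)\}<\infty, \tag{1.4}$$

where $\varepsilon$ is a generic innovation.

The proofs use the decomposition into stable, unit root and explosive components from Lai and Wei [10] and Nielsen [11]. The forward representation of the singular component, and its treatment by martingales, come from [12, 14]. The obstacle identified in [11] was a lower bound for the sample moments of the unit root component. Such bounds were available for a random walk from Donsker and Varadhan [5], and for certain processes integrated of order one from Bauer [2]. A general bound is obtained below by a block small-ball argument in the spirit of Simchowitz et al. [18]. Condition (1.4) comes from an expansion that isolates the effect of the last few innovations.

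## 2. Results

### 2.1. Assumptions and notation

Equation (1.1) is taken to define $\varepsilon_t$ for all integers $t$. Let $(\mathcal F_t)$ be a filtration and fix $t_0\ge0$. The values $X_t$, $t\le t_0$, are $\mathcal F_{t_0}$-measurable and grow at most polynomially as $t\to-\infty$. In particular, unobserved lags may be set to zero. For $t>t_0$ the innovations are martingale differences with conditional variances $\Omega_t$, and

$$\sup_t\mathsf E(|\varepsilon_t|^\lambda\mid\mathcal F_{t-1})<\infty\quad a.s.\quad\text{for some }\lambda>2. \tag{2.1}$$

One of the following conditions is imposed, the first being the stronger:

$$\Omega_t=\Omega,\ \text{a constant positive definite matrix}, \tag{2.2}$$

$$\liminf_{t\to\infty}\lambda_{\min}(\Omega_t)>0\quad a.s. \tag{2.3}$$

The innovations are called i.i.d. if, for $t>t_0$, they are identically distributed and $\varepsilon_t$ is independent of $\mathcal F_{t-1}$.

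As in [11], the deterministic terms satisfy

$$D_t=\mathbf DD_{t-1},\qquad \operatorname{rank}(D_1,\dots,D_{\dim\mathbf D})=\dim\mathbf D, \tag{2.4}$$

where all eigenvalues of $\mathbf D$ have modulus one. The penalty and the maximal lag are non-random, with

$$f\text{ non-decreasing},\quad f(T)\to\infty,\quad f(T)=o(T),\qquad k_0\le K_T\le T^{o(1)}. \tag{2.5}$$

So $K_T$ may be constant or grow like any power of $\log T$. **Assumptions (2.1), (2.4), (2.5) are in force throughout.**

For $k\ge k_0$ put $\mathbf X_t=(X_t',\dots,X_{t-k+1}')'$. A real similarity transformation takes the companion matrix to $\operatorname{diag}(\mathbf U,\mathbf V,\mathbf W)$, where the blocks have eigenvalues inside, on and outside the unit circle, respectively. Blocks may be empty. Neither $\mathbf U$ nor $\mathbf W$ shares an eigenvalue with $\mathbf D$. Hence, after subtracting linear functions of $D_t$, the transformed components of $\mathbf X_t$ satisfy

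$$U_t=\mathbf UU_{t-1}+M_U\varepsilon_t,\quad V_t=\mathbf VV_{t-1}+\mu_VD_t+M_V\varepsilon_t,\quad W_t=\mathbf WW_{t-1}+M_W\varepsilon_t. \tag{2.6}$$

The companion system is controllable, and so is each subsystem. That is, $(M_U,\mathbf UM_U,\mathbf U^2M_U,\dots)$ has full row rank, and likewise for $\mathbf V$ and $\mathbf W$.

The *tail condition* is said to hold if either $\dim\mathbf W=0$, or there are a non-random, non-increasing function $q$ and an a.s. finite $C$ such that, for all $t>t_0$ and $x>0$,

$$\mathsf P(|\varepsilon_t|^4>x\mid\mathcal F_{t-1})\le Cq(x),\qquad\sum_Tq\{Tf(T)\}<\infty. \tag{2.7}$$

It always holds if $\lambda>4$. For i.i.d. innovations (2.7) is equivalent to (1.4).

### 2.2. Likelihood ratio test statistics

The statistic for testing $k$ lags against $k+m$ lags is

$$\mathsf{LR}_{k,m}=T\log\det\hat\Omega_k-T\log\det\hat\Omega_{k+m}.$$

**Theorem 2.1.** *Suppose (2.2) holds, and fix $k\ge k_0$ and $m\ge1$.*

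(i) *$\mathsf{LR}_{k,m}$ is asymptotically $\chi^2(p^2m)$.*

(ii) *If the tail condition holds for $f(T)=\log\log T$, then $\limsup_{T\to\infty}\mathsf{LR}_{k,m}/(2\log\log T)=1$ a.s.*

Part (i) lowers the requirement $\lambda>4$ of [11, Theorems 2.1, 2.3] to $\lambda>2$, without assuming independence.

### 2.3. Information criteria

The first result allows for conditional heteroskedasticity.

**Theorem 2.2.** *Suppose (2.3) holds. Then*

(i) *$\liminf\hat k\ge k_0$ a.s.;*

(ii) *$\hat k\to k_0$ in probability;*

(iii) *$\hat k\to k_0$ a.s. if $f(T)/\log\log T\to\infty$ and the tail condition holds.*

The main result gives the exact boundary.

**Theorem 2.3.** *Suppose (2.2) holds and $K_T>k_0$ for large $T$.*

(i) *If (1.3) and the tail condition hold, then $\hat k\to k_0$ a.s.*

(ii) *If (1.3) fails, then a.s. $\hat k>k_0$ infinitely often.*

(iii) *If the innovations are i.i.d., $K_T\ge(p+1)k_0$ for large $T$, and the tail condition fails, then a.s. $\hat k>k_0$ infinitely often.*

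For i.i.d. innovations and $K_T\to\infty$ this is the characterisation stated in the introduction. Evaluating the two series gives the following consequences.

**Corollary 2.4.** *Suppose (2.2) holds and $K_T>k_0$ for large $T$.*

(i) *Let $\lambda>4$ or $\dim\mathbf W=0$. Then the Schwarz estimator is strongly consistent. The penalty $2p^2\log\log T$ gives strong consistency if and only if $p\ge2$. The penalty $2\log\log T+c\log\log\log T$ does so if and only if $c>p^2+2$.*

(ii) *Let $\dim\mathbf W>0$, let the innovations be i.i.d. and let $K_T\ge(p+1)k_0$. Then the Schwarz estimator is strongly consistent if and only if $\mathsf E\{|\varepsilon|^4/\log(e+|\varepsilon|)\}<\infty$.*

Theorem 2.5(v) of [11] places the critical value of $f(T)/(2\log\log T)$ between $1$ and $p^2$. It assumes that there are no unit roots, or that $\mathbf V=1$ and there are no deterministic terms. The critical value is now seen to be $1$ in all cases. Increasing maximal lags were considered for stationary series by An, Chen and Hannan [1], and for Markov chains with a $\log\log T$ penalty by van Handel [20]. The range of $K_T$ in (2.5) is not claimed to be optimal.

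**Remark 2.5.** In Corollary 2.4(i), $\lambda>4$ cannot be replaced by $\lambda=4$. Take a scalar explosive autoregression of order one with independent, symmetric innovations of unit variance. For large $t$ let $|\varepsilon_t|^4$ equal $a_t=t\log t\log\log t$ with probability $1/a_t$, and let it be bounded otherwise. The fourth moments are bounded, but the proof of Theorem 2.3(iii) applies and shows that the Schwarz estimator overestimates infinitely often.

**Remark 2.6.** Theorem 2.3(iii) needs some lower bound on $K_T$ beyond $K_T>k_0$. For $X_t=4X_{t-2}+\varepsilon_t$ with $K_T=3$ and no deterministic terms, the kernel $\pi(i,j)$ of Section 3.4 vanishes for odd $i-j$. Squared innovations then drop out of the score for the third lag, and no tail condition is needed. Such exceptional cases, with $K_T<(p+1)k_0$, are not classified here.

## 3. Proofs

### 3.1. Notation and preliminaries

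Lower $\lambda$ so that $2<\lambda<4$, and put $\gamma=1/\lambda\in(1/4,1/2)$. It can be assumed that, for non-random constants,

$$|X_t|\le C(1+|t|)^C\quad(t\le t_0),\qquad \mathsf E(|\varepsilon_t|^\lambda\mid\mathcal F_{t-1})\le C,\quad\Omega_t\ge cI\quad(t>t_0). \tag{3.1}$$

To arrange this, increase $t_0$ and replace the initial values by zero if they violate the first bound. Replace $\varepsilon_t$ by an independent normal vector, with variance $\Omega$ under (2.2), whenever one of the other two bounds fails. For suitable constants nothing changes on an event of probability arbitrarily close to one, and it suffices to argue on that event.

The constants $c,C,\eta>0$ may change from line to line, and $\rho<1$ is chosen sufficiently close to one. Order statements hold almost surely unless stated otherwise, and their constants may be random. The Euclidean norm of a vector or matrix is $|\cdot|$, and $\operatorname{ll}T=\log\log T$.

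For time series $a,b$ write $\langle a,b\rangle=\sum_{t=1}^Ta_tb_t'$ and $\|a\|^2=\operatorname{tr}\langle a,a\rangle$. The span of a series is the span of its coordinates in $\mathbb R^T$. The orthogonal projection on a subspace $\mathcal S$ is $P_{\mathcal S}$, and $L$ is the lag operator.

Put $\ell_T=\max_{t\le T}K_t+\log^2T$. A lag is *short* if its absolute value is at most a fixed multiple of $\ell_T$. The symbol $\tilde O(T^a)$ means $O(T^{a+\delta})$ for every $\delta>0$, uniformly over short lags. Thus powers of $\ell_T$ are $\tilde O(1)$, and so is $\varepsilon_t$ for short $t$.

A *linear process* is a series $a_t=\sum_{i\in\mathbb Z}a^{(i)}\varepsilon_{t-i}$ with non-random, geometrically decaying coefficients. It is *backward* if only $i\ge1$ occurs, and *forward* if only $i\le0$ occurs. For example, $U_{t-1}$ is backward. Terms with $|i|>\log^2T$ contribute less than any power of $T$ and are dropped when convenient. Define the formal covariances

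$$\operatorname{Cov}_S(a_t,b_t)=\sum_ia^{(i)}Sb^{(i)\prime},\qquad\operatorname{Cov}=\operatorname{Cov}_\Omega.$$

Three published results are used, besides standard martingale inequalities and limit theorems.

**(A)** (Lai and Wei [8, Lemma 1].) Let $x_t$ be $\mathcal F_{t-1}$-measurable, with $\langle x,x\rangle$ eventually non-singular and of at most polynomial growth. Under (2.1), $\|P_{\operatorname{span}x}\varepsilon\|^2=O(\log T)$.

**(B)** (A special case of Zhang [22, Theorem 1.3].) Let $\zeta_t$ be vector martingale differences with $\sup_t\mathsf E|\zeta_t|^\lambda<\infty$ for some $\lambda>2$. Suppose $\sum_{t\le T}\mathsf E(\zeta_t\zeta_t'\mid\mathcal F_{t-1})=TI+O(T^{1-\eta})$ a.s. Then, on an enlarged probability space, there is a standard Brownian motion $\mathbb B$ with $\sum_{t\le T}\zeta_t=\mathbb B(T)+O(T^{1/2-\eta'})$ a.s. for some $\eta'>0$.

**(C)** (Kolmogorov's test; Itô and McKean [7, Section 4.12].) Let $\mathbb B$ have dimension $d$ and let $g\uparrow\infty$. The probability that $|\mathbb B(t)|^2>tg(t)$ for arbitrarily large $t$ is zero or one according as $\int^\infty g^{d/2}e^{-g/2}\,dt/t$ converges or diverges.

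### 3.2. The innovations

Let $S_T=T^{-1}\langle\varepsilon,\varepsilon\rangle$ and $\Gamma_h=\sum_{t=t_0+1}^T\varepsilon_t\varepsilon_{t-h}'$.

**Lemma 3.1.** (i) *For short $h\ge1$, the maxima over $1\le t\le2T$ of $|\varepsilon_t|$ and of $|\varepsilon_t||\varepsilon_{t-h}|$ are $\tilde O(T^\gamma)$. Moreover $\Gamma_h=\tilde O(T^{1/2})$ and $TS_T-\sum_{t_0<t\le T}\Omega_t=\tilde O(T^{2\gamma})$. In particular $cI\le S_T\le CI$ eventually.*

(ii) *For linear processes at short lags, $\langle a,b\rangle=T\operatorname{Cov}_{S_T}(a_t,b_t)+\tilde O(T^{2\gamma})$. If $a$ is backward and $b$ is forward, then $\langle a,b\rangle=\tilde O(T^{1/2})$.*

(iii) *There are variables $\Lambda_T\ge0$, which are $O_{\mathsf P}(1)$ and $O(\operatorname{ll}T)$ a.s., such that eventually, for all short $m\ge1$,*

$$\sum_{h=1}^m|\Gamma_h|^2\le CT(m+\Lambda_T).$$

*Proof.* (i) By (3.1), $\mathsf E|\varepsilon_t|^\lambda\le C$ and $\mathsf E(|\varepsilon_t||\varepsilon_{t-h}|)^\lambda\le Ch^C$ for $t\ge1$. Consider maxima over sample sizes up to $2^n$. The union bound and the inequalities of Doob and Burkholder bound their moments by $Ch^C2^n$. Here the moment is of order $\lambda$ for the first two quantities, of order $2$ for $\Gamma_h$, and of order $\lambda/2$ for the last. Apply Markov's inequality, sum over the $2^{o(n)}$ short lags, and use the Borel–Cantelli lemma. The same argument gives, for short $i,j\ge1$,

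$$\sum_{t_0<t\le T}(|\varepsilon_t|^2-\operatorname{tr}\Omega_t)\varepsilon_{t-i}\varepsilon_{t-j}'=\tilde O(T^{2\gamma}). \tag{3.2}$$

(ii) Shifting the range of summation and using (i) gives

$$\langle L^i\varepsilon,L^i\varepsilon\rangle=TS_T+\tilde O(T^{2\gamma}),\qquad\langle L^j\varepsilon,L^i\varepsilon\rangle=\Gamma_{i-j}+\tilde O(T^\gamma)\quad(i>j). \tag{3.3}$$

Sum over the coefficients, noting that $2\gamma>1/2$.

(iii) The method of mixtures is used; see de la Peña, Klass and Lai [4]. Put

$$r_t=(\varepsilon_{t-1}',\dots,\varepsilon_{t-m}')',\qquad\zeta_t=\varepsilon_t\otimes r_t,\qquad Z_T=\sum_{t_0<t\le T}\zeta_t,$$

$$Q_T=\sum_{t_0<t\le T}\{\zeta_t\zeta_t'+\mathsf E(\zeta_t\zeta_t'\mid\mathcal F_{t-1})\}.$$

As in Bercu and Touati [3], the inequality $e^{x-x^2/2}\le1+x+x^2/2$ shows that $\exp(\theta'Z_T-\theta'Q_T\theta/2)$ is a supermartingale. Integrating $\theta$ against $\mathsf N(0,2^{-n}I)$ gives the supermartingale $\exp(F_{m,T})$, where

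$$2F_{m,T}=Z_T'(2^nI+Q_T)^{-1}Z_T-\log\det(I+2^{-n}Q_T).$$

Let $\Lambda^{(n)}=\sup_{m,T}(F_{m,T}-m)^+$. The maximal inequality gives $\mathsf P(\Lambda^{(n)}>x)\le\sum_me^{-m-x}\le e^{-x}$. So $\Lambda_T=\Lambda^{(n)}$, for $2^n\le T<2^{n+1}$, has the stated orders. Finally, (ii) and (3.2) give, eventually and for all short $m$,

$$Q_T\le I_p\otimes\sum_t(|\varepsilon_t|^2+\operatorname{tr}\Omega_t)r_tr_t'\le CTI.$$

Insert this in $F_{m,T}\le m+\Lambda_T$, and note that $|Z_T|^2=\sum_{h\le m}|\Gamma_h|^2$. □

**Lemma 3.2.** *Let $s\ge t_0$, let $x$ be $\mathcal F_s$-measurable, and let $g_j$ be non-random vectors with $\sigma^2=\sum_{j>s}|g_j|^2\in(0,\infty)$. Then $y=x+\sum_{j>s}g_j'\varepsilon_j$ satisfies $\mathsf P(|y|\ge c\sigma\mid\mathcal F_s)\ge c$, with $c$ depending only on $\lambda$, $p$ and the constants in (3.1).*

*Proof.* It holds that $\mathsf E(y^2\mid\mathcal F_s)\ge x^2+c\sigma^2$. The inequalities of Burkholder and Minkowski give $\mathsf E(|y|^\lambda\mid\mathcal F_s)\le C(x^2+\sigma^2)^{\lambda/2}$. Apply the Paley–Zygmund inequality. □

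### 3.3. The unit root component

The process $N_t=(V_t',D_t')'$, of dimension $d$ say, satisfies $N_t=\mathbf NN_{t-1}+(M_V',0)'\varepsilon_t$. The matrix $\mathbf N$ is block triangular with eigenvalues of modulus one, so $|\mathbf N^j|\le C(1+|j|)^C$ for all integers $j$. Let $\mathcal V$ be the span of $N_{t-1}$. Write its elements as $z_t=\theta'N_{t-1}$, where $\theta=(a',b')'$ and $a$ is the coefficient of $V_{t-1}$.

**Lemma 3.3.** *For large $T$, uniformly over $z\in\mathcal V$,*

(i) *$\|z\|^2\ge c|a|^2T^2/\log^2T$ and $\|z\|\ge c|\theta|$;*

(ii) *$\max_{T/2\le t\le T}|z_t|\le CT^{-\eta}\|z\|$.*

*Moreover,*

(iii) *$\|P_{\mathcal V}x\|=\tilde O(1)$ for linear processes $x$ at short lags.*

*Proof.* For $n\ge1$ let $\sum_{l=0}^d\chi_lx^{d-l}$ be the characteristic polynomial of $\mathbf N^n$. Then $\chi_0=1=|\chi_d|$ and $|\chi_l|\le2^d$, whatever the value of $n$. By the Cayley–Hamilton theorem,

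$$y_t:=\sum_{l=0}^d\chi_lz_{t-ln}=\sum_{i=0}^{dn-1}a'G_i\varepsilon_{t-1-i}, \tag{3.4}$$

where $G_i=\mathbf V^iM_V$ for $i<n$, and $|G_i|\le Cn^C$ for all $i$. In particular $y_t$ does not involve $b$.

(i) The characteristic polynomial of $\mathbf N^j$ annihilates $\mathbf V^j$. Solving for the constant term gives $|a|^2\le C\sum_{l=1}^d|a'\mathbf V^{jl}|^2$ for every $j\ge1$. Controllability gives $|a'\mathbf V^i|^2\le C\sum_{h=0}^{d-1}|a'\mathbf V^{i+h}M_V|^2$. Summing over $j\le(n-d)/d$ yields, for large $n$,

$$\sum_{i<n}|a'\mathbf V^iM_V|^2\ge cn|a|^2.$$

Take $n=\lfloor T/\log^2T\rfloor$ and $|a|=1$. Lemma 3.2 gives $\mathsf P(|y_t|\ge c\sqrt n\mid\mathcal F_{t-1-n})\ge c$ for $(d+2)n<t\le T$. Split these $t$ into the $n$ residue classes modulo $n$, each of which has at least $\frac12\log^2T$ members. Within a class, Azuma's inequality shows that a fixed positive fraction of the events $|y_t|\ge c\sqrt n$ occur, except with probability $\exp(-c\log^2T)$.

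This bound remains summable in $T$ after a union over the classes and over a net of unit vectors $a$ with mesh $T^{-C}$. Now $y_t$ is linear in $a$, with coefficients polynomially bounded in $T$. A sufficiently fine such net therefore gives $\sum_ty_t^2\ge cTn$ for all unit vectors $a$, eventually. By (3.4), $\sum_ty_t^2\le C\|z\|^2$, which proves the first claim.

Together with (2.4), this shows that $\langle LN,LN\rangle$ is eventually positive definite. It is non-decreasing in $T$, so the second claim follows.

(ii) By (3.4), (i) and Lemma 3.1(i), for $T/2\le t\le T$ and $n\le T^\delta$,

$$z_t^2\le C\sum_{l=1}^dz_{t-ln}^2+n^C\tilde O(T^{2\gamma-2})\|z\|^2.$$

Averaging over $n\le T^\delta$ gives $z_t^2\le\{CT^{-\delta}+\tilde O(T^{C\delta-1})\}\|z\|^2$. Choose $\delta$ small.

(iii) It suffices to treat $x=L^i\varepsilon$ for short $i$ of either sign. Write $z_t=\tilde z_{t-i}+r_t$, where $\tilde z_s=\theta'\mathbf N^iN_{s-1}$. The remainder $r_t$ is a sum of $|i|$ terms $\pm a'\mathbf V^jM_V\varepsilon_{t-1-j}$ with $j$ short. By (i),

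$$\|r\|=\tilde O(T^{1/2})|a|=\tilde O(T^{-1/2})\|z\|,$$

so $|\langle r,L^i\varepsilon\rangle|=\tilde O(1)\|z\|$.

Also by (i), $\tilde z_s=\tilde O(1)\|z\|$ for short $s$. Hence $\langle L^i\tilde z,L^i\varepsilon\rangle$ differs from $\sum_{s=t_0+1}^{T-i}\tilde z_s\varepsilon_s'$ by $\tilde O(1)\|z\|$, and $\sum_{s=1}^{T-i}\tilde z_s^2=\tilde O(1)\|z\|^2$. Result (A), at sample size $T-i$, now gives $|\langle z,L^i\varepsilon\rangle|=\tilde O(1)\|z\|$. □

### 3.4. The explosive component

Let $\xi_t=\mathbf W^{-t}W_t$, which converges exponentially fast to a limit $\xi$. Then

$$W_{t-1}=\mathbf W^{t-1}\xi+w_t,\qquad w_t=-\sum_{l\ge0}\mathbf W^{-l-1}M_W\varepsilon_{t+l},\qquad w_{t+1}=\mathbf Ww_t+M_W\varepsilon_t. \tag{3.5}$$

The process $\varphi_t=(\varepsilon_t',w_t')'=\sum_{l\ge0}\alpha_l\varepsilon_{t+l}$ is forward. It is an invertible function of $(\varepsilon_t,w_{t+1})$. By controllability, $\operatorname{Cov}_S(\varphi_t,\varphi_t)$ is therefore positive definite, uniformly over $S\ge cI$.

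Let $\mathcal K=\operatorname{span}(\xi,\mathbf W\xi,\dots)$, and let $\Pi$ be the orthogonal projection on $\mathcal K^\perp$. Then $\Pi W_{t-1}=\Pi w_t$, so the span of $W_{t-1}$ is the sum of the span of $\Pi w$ and

$$\mathcal E=\{(a'W_{t-1})_{t=1}^T:a\in\mathcal K\}.$$

The projection $\Pi$ is non-zero only in the singular case. It is random, but all estimates below are derived for $w$ and then multiplied by $\Pi$.

Let $r$ be the degree of the minimal polynomial of $\mathbf W$. The entries of $(\mathbf W^{-j})_{j\ge0}$ span an $r$-dimensional space $\mathcal E_0\subset\ell^2$. Let $\pi(i,j)$ be the kernel of the orthogonal projection on $\mathcal E_0$. It decays geometrically in $i+j$. Finally, put

$$\mathcal G=\mathcal V+\mathcal E,\qquad H_T=\max_{1\le s\le T}\rho^{T-s}|\varepsilon_s|^2,$$

with $H_T=0$ if $\dim\mathbf W=0$.

**Lemma 3.4.** (i) *$\mathsf P(a'\xi=0)=0$ for every non-random $a\ne0$, and $\dim\mathcal K=r$ a.s.*

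(ii) *The $(s,t)$ entry of $P_{\mathcal E}$ is $\pi(T-s,T-t)+O(\rho^T)$. The cosine of the angle between $\mathcal V$ and $\mathcal E$ is $O(T^{-\eta})$.*

(iii) *$\|P_{\mathcal G}x\|=\tilde O(T^\gamma)$ for linear processes $x$ at short lags. If $x$ is backward, possibly delayed by a short lag, and $y$ is forward, then*

$$\|P_{\mathcal E}x\|\,\|P_{\mathcal E}y\|\le CH_T+\tilde O(T^\gamma),$$

$$\langle P_{\mathcal G}x,P_{\mathcal G}y\rangle=\langle P_{\mathcal E}x,P_{\mathcal E}y\rangle+O(T^{-\eta}H_T)+\tilde O(T^\gamma).$$

*Proof.* (i) The first claim goes back to Lai and Wei [9]. Since $a'\xi=a'\xi_s+\sum_{j>s}a'\mathbf W^{-j}M_W\varepsilon_j$, controllability and Lemma 3.2 give $\mathsf P(a'\xi\ne0\mid\mathcal F_s)\ge c$ for all $s\ge t_0$. Lévy's zero-one law gives the claim. If $\dim\mathcal K<r$, then $g(\mathbf W)\xi=0$ for one of the finitely many proper monic divisors $g$ of the minimal polynomial. Each $g(\mathbf W)$ has a non-zero row, so this has probability zero.

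(ii) The vectors $\mathbf W^j\xi$, $0\le j<r$, form a basis of the invariant space $\mathcal K$. For $a\in\mathcal K$, the last $r$ terms of the series $a'\mathbf W^{t-1}\xi$ therefore have norm at least $c\varrho^T|a|$, for some $\varrho>1$. These series fill the $r$-dimensional space $\{(g(T-t))_{t\le T}:g\in\mathcal E_0\}$. They differ from $a'W_{t-1}$ by $a'w_t$, which has norm $O(T^{1/2})|a|$. This proves the first claim.

It follows that unit vectors $e\in\mathcal E$ satisfy $|e_t|\le C\rho^{T-t}$. The second claim then follows from Lemma 3.3(ii).

(iii) By (ii), up to negligible terms,

$$\|P_{\mathcal E}y\|\le C\sum_s\rho^{|T-s|}|\varepsilon_s|$$

for any linear process $y$. For a backward process delayed by $i$, the bound is $C\sum_{s\le T-i}\rho^{T-i-s}|\varepsilon_s|$. Multiply the two sums. The squared terms total at most $CH_T$, and the cross terms are $\tilde O(T^\gamma)$ by Lemma 3.1(i).

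The angle bound gives

$$\langle P_{\mathcal G}x,P_{\mathcal G}y\rangle=\langle P_{\mathcal V}x,P_{\mathcal V}y\rangle+\langle P_{\mathcal E}x,P_{\mathcal E}y\rangle+O(T^{-\eta})(\|P_{\mathcal V}x\|+\|P_{\mathcal E}x\|)(\|P_{\mathcal V}y\|+\|P_{\mathcal E}y\|)$$

for any $x,y$. The remaining claims follow from Lemmas 3.1(i) and 3.3(iii). □

**Lemma 3.5.** (i) *$H_T=O_{\mathsf P}(1)$.*

(ii) *$\min(H_T,H_{T'})=\tilde O(T^\gamma)$, where $T'=T-\lceil\log^2T\rceil$.*

(iii) *Under the tail condition, $H_T^2=o\{Tf(T)\}$.*

*Proof.* (i) The expectation of $H_T$ is bounded.

(ii) Unless one of the two maxima tends to zero, they are attained at distinct times a short distance apart. Then $H_TH_{T'}=\tilde O(T^{2\gamma})$ by Lemma 3.1(i).

(iii) Since $\delta Tf(T)\ge\lfloor\delta T\rfloor f(\lfloor\delta T\rfloor)$ for $0<\delta<1$, the series $\sum q\{\delta Tf(T)\}$ converges. The conditional Borel–Cantelli lemma gives $|\varepsilon_s|^4=o\{sf(s)\}$. □

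### 3.5. Asymptotic analysis of $\hat\Omega_k-\hat\Omega_{k+m}$

Fix $k\ge k_0$. By (1.1), the regressors of order $k+m$ span the same space as $\varepsilon_{t-1},\dots,\varepsilon_{t-m},\mathbf X_{t-m-1},D_t$. As $\mathbf V$ and $\mathbf W$ are invertible, $V_{t-m-1}$ and $W_{t-m-1}$ can here be replaced by $V_{t-1}$ and $W_{t-1}$. The regressor space is therefore

$$\mathcal G+\operatorname{span}(\Pi w)+\operatorname{span}(R),\qquad R_t=(\varepsilon_{t-1}',\dots,\varepsilon_{t-m}',U_{t-m-1}')'. \tag{3.6}$$

Only the backward process $R$ depends on $m$, and $R_t=U_{t-1}$ when $m=0$.

Under (2.2) two further processes are needed. First, $U_{t-1}$ is a linear function of $R_t$ with non-singular covariance. For fixed $m$, choose a $pm$-dimensional linear function $Y_t$ of $R_t$ such that

$$\operatorname{Cov}(Y_t,Y_t)=I,\qquad\operatorname{Cov}(Y_t,U_{t-1})=0.$$

Then $(U_{t-1},Y_t)$ is an invertible function of $R_t$.

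Secondly, treating $\Pi$ as fixed when forming covariances, put

$$\Theta=\operatorname{Cov}(\varepsilon_t,w_t)\Pi\{\Pi\operatorname{Cov}(w_t,w_t)\Pi\}^+,\qquad u_t=\varepsilon_t-\Theta w_t,\qquad\Omega_u=\operatorname{Cov}(u_t,u_t),$$

where $+$ denotes the Moore–Penrose inverse. Write

$$v_t=\Omega_u^{-1/2}u_t=J\varphi_t=\sum_{l\ge0}\psi_l\varepsilon_{t+l}.$$

Outside the singular case $v_t$ is simply $\Omega^{-1/2}\varepsilon_t$.

Invariance of $\mathcal K$ gives $\Pi\mathbf W^{\pm1}=\Pi\mathbf W^{\pm1}\Pi$. So by (3.5), each of $\Pi w_t$ and $\Pi w_{t+1}$ is a linear function of the other and $\varepsilon_t$. Since $v_t$ is uncorrelated with $\Pi w_t$ and with earlier innovations, it follows that

$$\operatorname{Cov}(v_t,\Pi w_{t-h})=0\quad(h\ge0),\qquad\operatorname{Cov}(v_t,v_{t-h})=0\quad(h\ne0). \tag{3.7}$$

**Lemma 3.6.** (i) *Under (2.3), eventually and for all $1\le m\le\ell_T$,*

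$$\mathsf{LR}_{k,m}\le C\{\Lambda_T+m(1+H_T^2/T)\}.$$

(ii) *Under (2.2), for fixed $m$,*

$$\mathsf{LR}_{k,m}^{1/2}=T^{-1/2}\bigl|\langle Y,v\rangle-\langle P_{\mathcal E}Y,P_{\mathcal E}v\rangle\bigr|+O\{T^{-\eta}(1+T^{-1/2}H_T)\}.$$

*Proof.* (i) Let a bar denote the residual from $\mathcal G$. By Lemmas 3.1(ii) and 3.4(iii), linear processes at short lags satisfy

$$\langle\bar a,\bar b\rangle=T\operatorname{Cov}_{S_T}(a_t,b_t)+\tilde O(T^{2\gamma}). \tag{3.8}$$

Let $\hat\Theta=\hat\Theta\Pi$ be the coefficient from regressing $\bar\varepsilon$ on $\Pi\bar w$. Put $\hat u=\varepsilon-\hat\Theta w$ and $e=\hat u-P_{\mathcal G}\hat u$. By (3.8), $\hat\Theta$ is bounded and $cI\le T^{-1}\langle e,e\rangle\le CI$ eventually.

Let a superscript $\circ$ denote the residual from $\mathcal G+\operatorname{span}(\Pi w)$. Backward and forward processes have zero covariance, so

$$\langle R^\circ,R^\circ\rangle=T\operatorname{Cov}_{S_T}(R_t,R_t)+\tilde O(T^{2\gamma})\ge cTI,$$

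uniformly in $m$. By (3.6),

$$T\hat\Omega_{k+m}=\langle e,e\rangle-\Delta'\langle R^\circ,R^\circ\rangle^{-1}\Delta,\qquad\Delta=\langle R,\hat u\rangle-\langle P_{\mathcal G}R,P_{\mathcal G}\hat u\rangle. \tag{3.9}$$

Here $\Delta=\tilde O(T^{2\gamma})$, so $\hat\Omega_{k+m}=T^{-1}\langle e,e\rangle+O(T^{-\eta})$ uniformly for $0\le m\le\ell_T$. Expanding the logarithm gives

$$\mathsf{LR}_{k,m}=\{1+O(T^{-\eta})\}\,T\operatorname{tr}\{\hat\Omega_k^{-1}(\hat\Omega_k-\hat\Omega_{k+m})\}\le C|\Delta|^2/T. \tag{3.10}$$

By (3.3), $\langle L^i\varepsilon,\varphi\rangle=\sum_l\Gamma_{i+l}'\alpha_l'+\tilde O(T^\gamma)$ for $i\ge1$. The last block of $R$ is a geometrically weighted sum of $L^i\varepsilon$ over $i>m$. The Cauchy–Schwarz inequality and Lemma 3.1(iii) therefore give, with $n\ge0$ running over short values,

$$|\langle R,\hat u\rangle|^2\le C\sum_n\rho^n\sum_{h\le m+n}|\Gamma_h|^2+\tilde O(T^{2\gamma})\le CT(m+\Lambda_T).$$

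By Lemma 3.4(iii), the second term of $\Delta$ has squared norm at most $CmH_T^2+\tilde O(T^{2\gamma})$. Insert these bounds in (3.10).

(ii) Now $S_T-\Omega$, $\hat\Theta-\Theta$ and $\hat\Omega_k-\Omega_u$ are all $O(T^{-\eta})$. Write $U$ for the series $U_{t-1}$. By partitioned inversion, $T(\hat\Omega_k-\hat\Omega_{k+m})=\tilde\Delta'G^{-1}\tilde\Delta$, where

$$\tilde\Delta=\langle\bar Y,e\rangle-\langle Y^\circ,U^\circ\rangle\langle U^\circ,U^\circ\rangle^{-1}\langle\bar U,e\rangle$$

and $G$ is the moment matrix of $Y^\circ$ corrected for $U^\circ$.

By (3.8) and the choice of $Y$, it holds that $G=T\{I+O(T^{-\eta})\}$, and the matrix multiplying $\langle\bar U,e\rangle$ is $O(T^{-\eta})$. For backward $x$, Lemmas 3.1(ii) and 3.4(iii) give $\langle\bar x,\bar\varphi\rangle=\tilde O(T^{1/2})+O(H_T)$. Consequently

$$\tilde\Delta=\langle Y,u\rangle-\langle P_{\mathcal E}Y,P_{\mathcal E}u\rangle+O\{T^{-\eta}(T^{1/2}+H_T)\}.$$

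Insert this in the equality in (3.10). □

**Lemma 3.7.** *Suppose (2.2) holds and fix $m$. There are an adapted process $\mathcal M_T$ with increments $\tilde O(T^\gamma)$ and a standard Brownian motion $\mathbb B$ of dimension $p^2m$ such that*

$$\operatorname{vec}\langle Y,v\rangle=\mathcal M_T+\tilde O(T^\gamma),\qquad\mathcal M_T=\mathbb B(T)+O(T^{1/2-\eta}).$$

*In particular,*

$$\mathsf{LR}_{k,m}^{1/2}=T^{-1/2}|\mathbb B(T)|+O(T^{-1/2}H_T+T^{-\eta}). \tag{3.11}$$

*Proof.* The matrix $J=J(\xi)$ is a smooth function of $\xi$ on the open set where $\dim\mathcal K=r$. It is bounded, since $J\operatorname{Cov}(\varphi_t,\varphi_t)J'=I$. Set $J=0$ outside that set. By Lemma 3.4(i), $J(\xi_s)\to J(\xi)$ exponentially fast. Define

$$\zeta_s=\sum_{l\ge0}\{J(\xi_{s-1})\alpha_l\varepsilon_s\}\otimes Y_{s-l},\qquad\mathcal M_T=\sum_{t_0<s\le T}\zeta_s.$$

The $\zeta_s$ are martingale differences with bounded moments of order $\lambda$. They are $\tilde O(s^\gamma)$ by Lemma 3.1(i).

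Replacing $J(\xi_{s-1})\alpha_l$ by $\psi_l$ changes $\mathcal M_T$, and the sum of the conditional variances, by $O(1)$. After this replacement $\mathcal M_T$ differs from $\sum_{t\le T}v_t\otimes Y_t$ only by end terms. These are products of distinct innovations, and so are $\tilde O(T^\gamma)$.

By Lemma 3.1(ii), the conditional variances sum to

$$T\sum_{l,l'}\psi_l\Omega\psi_{l'}'\otimes\operatorname{Cov}(Y_{t-l},Y_{t-l'})+\tilde O(T^{2\gamma}).$$

Group the terms according to $l'-l$. By (3.7) only $l'=l$ contributes, and the main term is $TI$. Result (B) now applies. Finally, (3.11) follows from Lemmas 3.6(ii) and 3.4(iii). □

### 3.6. Proofs of results for likelihood ratio test statistics

*Proof of Theorem 2.1.* For (i), combine (3.11) with Lemma 3.5(i). For (ii), combine (3.11) with Lemma 3.5(iii) and the law of the iterated logarithm, $\limsup|\mathbb B(T)|^2/(2T\operatorname{ll}T)=1$. □

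### 3.7. Proofs of results for information criteria

Take $k=k_0$ and write $\mathsf{LR}_m=\mathsf{LR}_{k_0,m}$. Then

$$T(\Phi_{k_0+m}-\Phi_{k_0})=mf(T)-\mathsf{LR}_m. \tag{3.12}$$

*Proof of Theorem 2.2.* (i) Assume $k_0\ge1$. The spaces $\mathcal V$, $\mathcal E$ and $\operatorname{span}(U_{t-1},\Pi w_t)$ are asymptotically orthogonal by Lemmas 3.1(ii) and 3.4. Lemma 3.3(i) and the exponential bound in the proof of Lemma 3.4(ii) then show that the moment matrix of $\mathbf X_{t-1}$, corrected for $D_t$, is eventually at least $cTI$. Hence

$$\hat\Omega_{k_0-1}-\hat\Omega_{k_0}\ge c\hat A_{k_0}\hat A_{k_0}',$$

where $\hat A=(\hat A_1,\dots,\hat A_{k_0})$ is the least squares estimator of $A=(A_1,\dots,A_{k_0})$.

Up to a linear function of $D_t$, it holds that $W_t=M^*\mathbf X_t$ for a matrix $M^*$ whose first block is $M_W$. Multiplying $M^*$ on the right by the companion matrix gives $\mathbf WM^*$. So the last block of $M^*$ is $\mathbf W^{-1}M_WA_{k_0}$.

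By (3.9) with $m=0$, the projection of $\varepsilon$ on the regressors differs from $\hat\Theta w_t=\hat\Theta W_{t-1}$ by a series of squared norm $o(T)$. Therefore $\hat A-A=\hat\Theta M^*+o(1)$, and

$$\hat A_{k_0}=\hat\Psi A_{k_0}+o(1),\qquad\hat\Psi=I+\hat\Theta\mathbf W^{-1}M_W.$$

The matrix $\hat\Psi$ is the coefficient of $\varepsilon_t$ in $\hat u_t$. Thus

$$\hat\Psi S_T=\operatorname{Cov}_{S_T}(\hat u_t,\varepsilon_t)=T^{-1}\langle e,e\rangle+o(1),$$

so $\hat\Psi^{-1}$ is bounded and $\liminf|\hat A_{k_0}|>0$. Since $\hat\Omega_j\ge\hat\Omega_{k_0-1}$ for $j<k_0$, while $\hat\Omega_{k_0}$ is bounded and $f(T)=o(T)$, it follows that $\liminf(\Phi_j-\Phi_{k_0})>0$.

(ii), (iii) By Lemmas 3.6(i), 3.1(iii) and 3.5, $\max_{m\le K_T}\mathsf{LR}_m/m$ is $O_{\mathsf P}(1)$. Under the tail condition it is also $O(\operatorname{ll}T)+o\{f(T)\}$ a.s. Apply (3.12) and (i). □

*Proof of Theorem 2.3(i).* By monotonicity, the $T$th partial sum in (1.3) is at least $ce^{-f(T)/2}\log T$. So (1.3) implies

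$$f(T)\ge2\operatorname{ll}T-C. \tag{3.13}$$

Lemmas 3.6(i) and 3.5(iii) now give $\mathsf{LR}_m\le C\{f(T)+m\}+m\,o\{f(T)\}$, uniformly in $m\le K_T$. Hence there is a finite $m_0$ such that eventually $\mathsf{LR}_m<mf(T)$ for all $m_0\le m\le K_T$. For each fixed $m\ge2$, (3.11) and (3.13) give $\limsup\mathsf{LR}_m/f(T)\le1<m$. In view of (3.12) and Theorem 2.2(i), only $m=1$ remains.

Suppose $\mathsf{LR}_1\ge f(T)$ along an infinite sequence of $T$. By (3.11) and Lemma 3.5(iii), $|\mathbb B(T)|^2\ge\{1-o(1)\}Tf(T)$ along this sequence. The law of the iterated logarithm then gives $f(T)\le3\operatorname{ll}T$ there.

Condition (1.3) is unaffected by subtracting a constant $b$ from $f$. So (C) gives $|\mathbb B(T)|^2\le T\{f(T)-b\}$ eventually, for every $b$. Taking $b$ large in (3.11) forces

$$H_T^2>T/f(T)$$

for large $T$ in the sequence. This is a contradiction if $\dim\mathbf W=0$.

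Otherwise, let $s$ attain the maximum defining $H_T$. Then $T-s=O(\log T)$ by Lemma 3.1(i). By (3.13) and Lemma 3.7, for infinitely many $s$ in the set $\mathcal T=\{s:f(s)\le4\operatorname{ll}s\}$,

$$|\varepsilon_s|^4>\frac{s}{4\operatorname{ll}s}\quad\text{and}\quad|\mathcal M_{s-1}|^2>\tfrac23s\operatorname{ll}s. \tag{3.14}$$

It will be shown that this has probability zero.

The second event in (3.14) belongs to $\mathcal F_{s-1}$. For large $s$ it implies $|\mathbb B(s)|^2>\frac12s\operatorname{ll}s$, which has probability $O\{(\log s)^{-1/5}\}$. By (2.7) and the conditional Borel–Cantelli lemma, it suffices to prove

$$\sum_{s\in\mathcal T}q\Bigl(\frac{s}{4\operatorname{ll}s}\Bigr)(\log s)^{-1/5}<\infty. \tag{3.15}$$

For $s\in\mathcal T$ with $2^n\le s<2^{n+1}$, put $n'=n-\lfloor\frac16\log_2n\rfloor$. For large $n$,

$$2^{n'}f(2^{n'})\le8sn^{-1/6}\operatorname{ll}s\le s/(4\operatorname{ll}s).$$

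The $n$th dyadic block thus contributes to (3.15) at most

$$C2^nn^{-1/5}q\{2^{n'}f(2^{n'})\}\le C2^{n'}q\{2^{n'}f(2^{n'})\}.$$

Each large $n'$ arises from at most two values of $n$. So (3.15) follows from (2.7) by Cauchy condensation. □

*Proof of Theorem 2.3(ii).* By (C), there are arbitrarily large real $t$ with $|\mathbb B(t)|^2>t\{f(T)+1\}$, where $T=\lfloor t\rfloor$. For these, $f(T)\le3\operatorname{ll}T$ eventually. By Lemma 3.5(ii), choose $T^*\in\{T,T'\}$ with $H_{T^*}=\tilde O(T^\gamma)$. The increment $\mathbb B(t)-\mathbb B(T^*)$ is $O(\log^2T)$. At sample size $T^*$, (3.11) therefore gives

$$\mathsf{LR}_1^{1/2}\ge\{f(T)+1\}^{1/2}-O(T^{-\eta})>f(T^*)^{1/2}.$$

So $\hat k\ne k_0$ infinitely often by (3.12), and Theorem 2.2(i) completes the proof. □

*Proof of Theorem 2.3(iii).* By part (ii) it can be assumed that (1.3), and hence (3.13), holds. There is an explosive root and (1.4) fails. Put $m=pk_0$.

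*Step 1: large innovations.* By compactness, there is a non-random unit vector $x$ such that, for every neighbourhood $\mathcal O$ of $x$,

$$\sum_s\mathsf P\{|\varepsilon|^4>sf(s),\ \varepsilon/|\varepsilon|\in\mathcal O\}=\infty.$$

The terms are non-increasing, so the series also diverges along every arithmetic progression. It therefore still diverges when $sf(s)$ is replaced by $b(s+m)f(s+m)$, for any positive integer $b$. By the second Borel–Cantelli lemma there is a.s. a sequence $s\to\infty$ along which

$$\frac{|\varepsilon_s|^4}{(s+m)f(s+m)}\to\infty,\qquad\frac{\varepsilon_s}{|\varepsilon_s|}\to x. \tag{3.16}$$

The i.i.d. assumption is not used again.

*Step 2: a non-vanishing coefficient.* Write the characteristic polynomial of $\mathbf U$ as $z^\nu\sum_{i=0}^n\beta_iz^i$, with $\beta_0\ne0$. Put

$$\kappa_j=\sum_{l\ge0}\pi(0,j+l)\psi_l.$$

It is claimed that a.s. $\kappa_jx\ne0$ for some $j$ with $\nu<j\le\nu+r$.

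The sequence $\pi(0,\cdot)$ is a non-zero element of $\mathcal E_0$, and the shift is invertible on this $r$-dimensional space. The $r$ shifts $\pi(0,j+\cdot)$ thus span a non-zero, shift-invariant subspace. Its complexification contains an eigenvector $(\omega^l)_{l\ge0}$, where $\omega$ is non-random and $0<|\omega|<1$.

If all the $\kappa_jx$ vanish, then $\sum_l\omega^l\psi_lx=0$. The non-zero forward process

$$y_t=\sum_{l\ge0}\operatorname{Re}(\omega^l)\,x'\Omega^{-1}\varepsilon_{t+l}$$

is then uncorrelated with $v_{t+h}$ for all $h\ge0$. By induction using (3.5), each $\varepsilon_{t+h}$ is a linear function of $\Pi w_t,v_t,\dots,v_{t+h}$, and by (3.7) these are mutually uncorrelated. It follows that $y_t=a'w_t$, as an identity between coefficient sequences, for some $a=\Pi a\ne0$. In particular $a'\xi=0$.

Since $w_t$ has non-singular covariance, $a$ is determined by $x$ and $\omega$, and so is non-random. By Lemma 3.4(i) the event has probability zero. This proves the claim.

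*Step 3: the size of the statistic.* Take $j$ as in Step 2 and put $z_t=\sum_{i=0}^n\beta_i\varepsilon_{t-j-i}$. This is a linear function of $R_t$, since $j+n\le\dim\mathbf U+r\le m$. As $j-1\ge\nu$, the Cayley–Hamilton theorem gives

$$\operatorname{Cov}(U_{t-1},z_t)=\sum_i\beta_i\mathbf U^{j-1+i}M_U\Omega=0.$$

So $z_t$ is a fixed linear function of $Y_t$.

Let $T=s+j$, with $s$ as in (3.16). By Lemma 3.1(i), every other innovation a short distance from $s$ has squared norm $\tilde O(T^{2\gamma})/|\varepsilon_s|^2=O(T^{1/2-\eta})$. Products of distinct innovations are also $O(T^{1/2-\eta})$. Among $z_1,\dots,z_T$, only $z_T$ involves $\varepsilon_s$. Lemma 3.4(ii) therefore gives

$$\langle P_{\mathcal E}z,P_{\mathcal E}v\rangle=\sum_{i,i'}\pi(i,i')z_{T-i}v_{T-i'}'+o(1)=\beta_0\varepsilon_s(\kappa_j\varepsilon_s)'+o(T^{1/2}).$$

Hence $|\langle P_{\mathcal E}Y,P_{\mathcal E}v\rangle|\ge c|\varepsilon_s|^2$ along the sequence, while $H_T=O(|\varepsilon_s|^2)$. By Lemma 3.7, (3.13) and (3.16),

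$$\langle Y,v\rangle=O\{(T\operatorname{ll}T)^{1/2}\}=o(|\varepsilon_s|^2).$$

Lemma 3.6(ii) now gives $\mathsf{LR}_m\ge c|\varepsilon_s|^4/T$, so $\mathsf{LR}_m/f(T)\to\infty$ along the sequence. Since $k_0+m\le K_T$, the result follows from (3.12) and Theorem 2.2(i). □

## References

[1] An, H.-Z., Chen, Z.-G. and Hannan, E. J. (1982). Autocorrelation, autoregression and autoregressive approximation. *Ann. Statist.* **10**, 926–936.

[2] Bauer, D. (2009). Almost sure bounds on the estimation error for OLS estimators when the regressors include certain MFI(1) processes. *Econometric Theory* **25**, 571–582.

[3] Bercu, B. and Touati, A. (2008). Exponential inequalities for self-normalized martingales with applications. *Ann. Appl. Probab.* **18**, 1848–1869.

[4] de la Peña, V. H., Klass, M. J. and Lai, T. L. (2004). Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. *Ann. Probab.* **32**, 1902–1933.

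[5] Donsker, M. D. and Varadhan, S. R. S. (1977). On laws of the iterated logarithm for local times. *Comm. Pure Appl. Math.* **30**, 707–753.

[6] Hannan, E. J. and Quinn, B. G. (1979). The determination of the order of an autoregression. *J. Roy. Statist. Soc. B* **41**, 190–195.

[7] Itô, K. and McKean, H. P. (1965). *Diffusion Processes and Their Sample Paths.* Springer, Berlin.

[8] Lai, T. L. and Wei, C. Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Ann. Statist.* **10**, 154–166.

[9] Lai, T. L. and Wei, C. Z. (1983). Asymptotic properties of general autoregressive models and strong consistency of least-squares estimates of their parameters. *J. Multivariate Anal.* **13**, 1–23.

[10] Lai, T. L. and Wei, C. Z. (1985). Asymptotic properties of multivariate weighted sums with applications to stochastic regression in linear dynamic systems. In *Multivariate Analysis VI*, 375–393. North-Holland, Amsterdam.

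[11] Nielsen, B. (2006). Order determination in general vector autoregressions. *IMS Lecture Notes Monogr. Ser.* **52**, 93–112. arXiv:math/0702779.

[12] Nielsen, B. (2008). Singular vector autoregressions with deterministic terms: strong consistency and lag order determination. Nuffield College Economics Paper 2008-W14.

[13] Paulsen, J. (1984). Order determination of multivariate autoregressive time series with unit roots. *J. Time Ser. Anal.* **5**, 115–127.

[14] Phillips, P. C. B. and Magdalinos, T. (2013). Inconsistent VAR regression with common explosive roots. *Econometric Theory* **29**, 808–837.

[15] Pötscher, B. M. (1989). Model selection under nonstationarity: autoregressive models and stochastic linear regression models. *Ann. Statist.* **17**, 1257–1274.

[16] Quinn, B. G. (1980). Order determination for a multivariate autoregression. *J. Roy. Statist. Soc. B* **42**, 182–185.

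[17] Schwarz, G. (1978). Estimating the dimension of a model. *Ann. Statist.* **6**, 461–464.

[18] Simchowitz, M., Mania, H., Tu, S., Jordan, M. I. and Recht, B. (2018). Learning without mixing: towards a sharp analysis of linear system identification. *Proc. Mach. Learn. Res.* **75**, 439–473.

[19] Tsay, R. S. (1984). Order selection in nonstationary autoregressive models. *Ann. Statist.* **12**, 1425–1433.

[20] van Handel, R. (2011). On the minimal penalty for Markov order estimation. *Probab. Theory Related Fields* **150**, 709–738.

[21] Wei, C. Z. (1992). On predictive least squares principles. *Ann. Statist.* **20**, 1–42.

[22] Zhang, L.-X. (2004). Strong approximations of martingale vectors and their applications in Markov-chain adaptive designs. *Acta Math. Appl. Sin. Engl. Ser.* **20**, 337–352.
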